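\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\otp}{otp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\boZ}{\mathbb Z}
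\newcommand{\boQ}{\mathbb Q}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Complete derived categories]
{Complete derived categories \\ of abelian DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 An acyclicity class in an abelian DG-category is a triangulated
subcategory of the homotopy category that contains the totalizations
of short exact sequences and is closed under products and coproducts.
 The quotient by the smallest such class is the complete derived
category of Polishchuk and Positselski.
 We prove that in a locally finitely presentable abelian DG-category
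every acyclicity class is closed under directed colimits.
 It follows that the approaches of Positselski and of Becker lead to
the same complete derived category, that homotopy injective
resolutions exist (as do homotopy projective ones, given enough
projectives), and that the quotient by any acyclicity class is
dualizable.
 No coherence, cardinality, or set-theoretic assumption is used.
 Thus every curved DG-ring has a dualizable derived category which
depends only on its DG-category of modules and is the conventional
derived category in the case of a ring.
 We identify its dual and its compact objects, and show that it need
not be compactly generated.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 The class of acyclic complexes of modules contains the totalizations
of short exact sequences of complexes, it is closed under coproducts,
and it is closed under products.
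 None of these three properties mentions cohomology.
 So they make sense for curved DG-modules, and in any abelian
DG-category with products and coproducts.
 How much of the theory of the conventional derived category follows
from them alone?

 The three properties were put forward as axioms by Keller, Lowen, and
Nicol\'as~\cite[Section~3.1]{KLN}.
 We call a triangulated subcategory $\sW$ of the homotopy category
$\sH^0(\bA)$ satisfying them an \emph{acyclicity class}, and write
$\sD_\sW(\bA)=\sH^0(\bA)/\sW$.
 The objects of the smallest acyclicity class are called
\emph{completely acyclic}.
 The corresponding quotient $\sD^\cmp(\bA)$ is the \emph{complete
derived category} of Polishchuk and Positselski~\cite[Section~3]{PP}.
 For complexes of modules over a ring, it is the conventional derived
category.
 For a general curved DG-ring, as far as we know, even the smallness
of its groups of morphisms had not been established.

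 Dropping one of the two closure axioms gives Positselski's coderived
and contraderived categories~\cite{Pkoszul}.
 Becker~\cite{Bec} defined versions of these two categories by
orthogonality to the graded-injective and graded-projective modules.
 Positselski and \v S\v tov\'\i\v cek~\cite{PS} extended Becker's
theory to abelian DG-categories.
 They obtained model structures and well-generation, and they proved
compact generation of the coderived category in the locally coherent
case.
 They also raised two problems.
 One is to compare Becker's definitions with Positselski's.
 The other is that the conventional derived category appears to have
no place in the theory.

 Our main result solves the comparison problem for the complete
derived category.

\begin{thm}[Theorems~\ref{closure-thm} and~\ref{projective-thm}]
\label{intro-closure}
 Let\/ $\bA$ be a locally finitely presentable abelian DG-category.
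 Then every acyclicity class in\/ $\bA$ is closed under directed
colimits and contains all the Becker-coacyclic objects.
 If\/ $\bA$ has enough projective objects, then it also contains all
the Becker-contraacyclic objects.
\end{thm}

 In other words, the complete derived category does not change if
one builds it from Becker's two classes of acyclic objects instead of
Positselski's.
 We do not decide whether the two kinds of coderived categories, or
the two kinds of contraderived categories, agree individually.
 Our argument needs both products and coproducts.

 Theorem~\ref{intro-closure} leads to a structure theory for all
the derived categories satisfying the axioms of~\cite{KLN}.
 Recall that a presentable stable $\infty$-category is
\emph{dualizable} if and only if it is a retract of a compactly
generated one by colimit-preserving
functors~\cite[Proposition~D.7.3.1]{Lur}.
 These are the categories to which Efimov~\cite{Ef} extended K-theory
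and the other localizing invariants.

\begin{thm}[Theorems~\ref{ideal-thm}, \ref{dualizable-thm},
\ref{injective-thm}, and~\ref{projective-thm}] \label{intro-structure}
 Let\/ $\sW$ be an acyclicity class in a locally finitely presentable
abelian DG-category\/~$\bA$. \par
\textup{(a)} The class\/ $\sW$ is determined by an idempotent ideal of
morphisms in the homotopy category of finitely presentable objects.
 In particular, there is only a set of acyclicity classes. \par
\textup{(b)} The functor\/ $\sH^0(\bA)\rarrow\sD_\sW(\bA)$ has adjoints
on both sides.
 The class\/ $\sW$ is the class of weakly trivial objects of
an injective abelian model structure, and also of a projective one if\/
$\bA$ has enough projective objects. \par
\textup{(c)} The category\/ $\sD_\sW(\bA)$ is well-generated, and its
natural enhancement is dualizable.
\end{thm}

 For CDG-modules over a curved DG-ring (CDG-ring) $R$ we can say more.
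 Write $\sD^\cmp(R)$ and $\sD^\cmp(R^\op)$ for the complete derived
categories of left and of right CDG-modules.

\begin{thm}[Section~\ref{cdg-secn}] \label{intro-cdg}
 Let $R$ be any CDG-ring. \par
\textup{(a)} The derived tensor product identifies\/ $\sD^\cmp(R^\op)$
with the dual of\/ $\sD^\cmp(R)$. \par
\textup{(b)} The compact objects of\/ $\sD^\cmp(R)$ are the direct
summands of the CDG-modules with finitely generated projective
underlying graded modules. \par
\textup{(c)} If $R$ is a nonpositively graded DG-ring, then\/
$\sD^\cmp(R)$ is its conventional derived category.
 On the other hand, there is a DG-ring concentrated in the degrees\/
$0$ and\/~$1$ whose complete derived category is not compactly
generated.
\end{thm}

 These theorems are our answer to the second problem.
 A construction depending only on the abelian DG-category of modules
cannot give the conventional derived category of every DG-ring,
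because the DG-category of DG-modules over any DG-ring is equivalent to
the one over an acyclic DG-ring~\cite[Section~2.6]{PS}.
 The complete derived category has the basic structural properties of
the conventional one, with dualizability in place of compact
generation.
 The conventional derived categories of all the DG-rings with a given
DG-category of modules are quotients of it.

\subsection{The main difficulty}
 A directed colimit $X=\varinjlim X_\alpha$ has a bar resolution by
coproducts of the objects~$X_\alpha$.
 If the index set has cofinality less than~$\aleph_\omega$, then this
resolution can be cut down to a finite one, and coproducts suffice to
build~$X$.
 For larger index sets the functor of colimit has no such finite
resolution~\cite{Mit}.
 The coproduct totalization of the bar resolution maps to $X$ with
a Becker-coacyclic cone, but to use this fact would be to assume
the comparison that we want to prove.

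 We totalize the bar resolution using \emph{products}.
 The resulting object $T$ maps to $X$ with a cone that is
contraacyclic in the sense of Positselski.
 When the index set is well-ordered, a section of $T$ has a countable
set of ordinals as its support.
 We filter $T$ by the order type of the support.
 This filtration has length~$\omega_1$, however long the original chain
was, and we show that its steps can be built using \emph{coproducts}.
 This argument, given in Section~\ref{colimits-secn}, is the main
new ingredient of the paper.

\subsection{Earlier work}
 Once closure under directed colimits is known, we can adapt
established methods.
 The description of smashing subcategories by idempotent ideals, and
their generation by telescopes, are due to Krause~\cite{Kra1,Kra2}.
 He works inside a compactly generated category, which $\sH^0(\bA)$
usually is not.
 A related result for cotorsion pairs, with closure under unions of
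chains as a hypothesis, was proved by \v Saroch and
\v S\v tov\'\i\v cek~\cite{SS}.
 Towers of phantom morphisms are studied in~\cite{Chr}, and the use of
the pure derived category in the study of coderived categories goes
back to~\cite{Sto}.
 Lemma~\ref{product-tot-lem} and
Proposition~\ref{conventional-prop} are variants of arguments of
Positselski~\cite[Sections~3.4 and~3.8]{Pkoszul}.

 Derived categories generated by finitely generated graded-projective
modules appear in~\cite[Section~4]{KLN} and in the work of Guan and
Lazarev~\cite{GL}.
 By Theorem~\ref{intro-cdg}, these modules generate exactly
the compactly generated part of the complete derived category, and
this part can be proper.
 Our example uses an idempotent maximal ideal, as does Keller's
counterexample to the generalized smashing conjecture~\cite{Kel2}.

\subsection{Structure of the paper}
 Section~\ref{prelim-secn} fixes the notation and collects
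the elementary consequences of the axioms.
 Closure under directed colimits is proved in
Section~\ref{colimits-secn}.
 In Section~\ref{ideals-secn} we describe acyclicity classes by ideals.
 Section~\ref{resolutions-secn} constructs the resolutions and finishes
the proofs of Theorems~\ref{intro-closure} and~\ref{intro-structure}.
 CDG-rings are treated in Section~\ref{cdg-secn}.

\section{Preliminaries on Acyclicity Classes} \label{prelim-secn}

\subsection{The setting} \label{setting-subsecn}
 We use the terminology of~\cite{Pedg,PS}.
 Throughout the paper, $\bA$ is a \emph{locally finitely presentable
abelian DG-category}.
 This means an additive DG-category with shifts and cones such that
the category $\sZ^0(\bA)$ of closed morphisms of degree~$0$ is abelian
and locally finitely presentable.
 The main example is the DG-category of CDG-modules over a CDG-ring.
 Subobjects, exact sequences, and colimits are taken in $\sZ^0(\bA)$,
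which is a Grothendieck category.
 We put $\sK=\sH^0(\bA)$, and denote by $\sK_\fp\subset\sK$ the full
subcategory formed by the finitely presentable objects of $\sZ^0(\bA)$.
 It is essentially small and closed under shifts and cones.

 We will use the following facts from~\cite[Sections~2.2--2.3,
Proposition~3.9, and Lemmas~6.5 and~6.7]{PS}.
 The DG-category $\bA$ has twists, products, and coproducts.
 The latter two compute the products and coproducts both in
$\sZ^0(\bA)$ and in~$\sK$.
 There is an exact faithful functor $\Phi$ from $\sZ^0(\bA)$ to
an abelian category $\sZ^0(\bA^\natural)$; in the main example, it
forgets the differential.
 It preserves limits, colimits, and finite presentability.
 It extends to a fully faithful functor on the category $\bA^0$ of all
(not necessarily closed) morphisms of degree~$0$.

 Consequently, for $F\in\sK_\fp$, the functors $\Hom^\bu_\bA(F,{-})$ and
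$\Hom_\sK(F,{-})$ on $\sZ^0(\bA)$ preserve directed colimits and
coproducts.
 Furthermore, a nonclosed morphism restricts to given subobjects
whenever it does so after applying~$\Phi$.
 A short exact sequence is \emph{graded split} if it splits in~$\bA^0$.
 Such a sequence gives a distinguished triangle in~$\sK$.

 An object $X$ is \emph{graded-projective} (\emph{graded-injective}) if
$\Phi(X)$ is projective (injective).
 The \emph{Becker-coacyclic} objects form the left orthogonal in $\sK$
to the graded-injective objects.
 The \emph{Becker-contraacyclic} objects form the right orthogonal to
the graded-projective ones.
 By~\cite[Corollary~7.17]{PS}, the class of Becker-coacyclic objects is
the smallest class that contains the contractible objects and is closed
under extensions and directed colimits.

\begin{lem} \label{pure-acyclic-lem}
 If\/ $\Hom_\sK(F,X)=0$ for all $F\in\sK_\fp$, then $X$ is a directed
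colimit of contractible objects.
\end{lem}

\begin{proof}
 Every closed morphism $F\rarrow X$ is homotopic to zero.
 So it factors through the finitely presentable contractible object
$\cone(\id_F)$.
 Now apply Lenzing's criterion~\cite[Proposition~8.2]{PS}.
\end{proof}

\subsection{The axioms}
 Consider the following conditions on a strictly full triangulated
subcategory $\sW\subset\sK$:
\begin{itemize}
\item[(A1)] $\sW$ contains the totalizations of all short exact
sequences in $\sZ^0(\bA)$;
\item[(A2)] $\sW$ is closed under coproducts;
\item[(A3)] $\sW$ is closed under products.
\end{itemize}
 If all three hold, then $\sW$ is an \emph{acyclicity class}.
 We also regard $\sW$ as a class of objects of $\sZ^0(\bA)$.
 It contains the contractible objects.

 For a sequence or a tower of objects, we denote by $\sh$
the endomorphism of their coproduct, respectively product, given by
the transition morphisms.

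\begin{lem} \label{elementary-lem}
 Assume that\/ $\sW$ satisfies\/~\textup{(A1)}. \par
\textup{(a)} If two terms of a short exact sequence belong to\/ $\sW$,
then so does the third.
 The totalization of any finite exact complex belongs to\/~$\sW$. \par
\textup{(b)} If\/ $\sW$ also satisfies\/~\textup{(A2)}, then it is
closed under direct summands and countable directed colimits.
\end{lem}

\begin{proof}
 Let $0\to X'\to X\to X''\to0$ be exact.
 The cone of the morphism $\cone(X'\to X)\rarrow X''$ is
the totalization of this sequence, which proves the first assertion
of~(a).
 The second follows, since a finite exact complex is a finitely iterated
extension of two-term exact complexes.

 In~(b), if $X\oplus Y\in\sW$, then $Z=(X\oplus Y)^{(\omega)}\in\sW$ and
$X\oplus Z\simeq Z$, so $X\in\sW$.
 The colimit of a sequence $(X_n)$ is the cokernel of the monomorphism
$1-\sh\colon\coprod_nX_n\rarrow\coprod_nX_n$.
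\end{proof}

\subsection{Product totalizations}
 Let $C_\bu=(\dotsb\to C_1\to C_0)$ be a complex in $\sZ^0(\bA)$.
 Its product totalization $\Tot^\sqcap(C_\bu)$ is the twist of
$\prod_mC_m[m]$ for which $\Hom^\bu_\bA(Y,\Tot^\sqcap(C_\bu))$ is
the product total complex of $\Hom^\bu_\bA(Y,C_\bu)$ for all
$Y\in\bA$; see~\cite[Section~1.6]{PS}.
 Morphisms of complexes induce closed morphisms of the totalizations,
and chain homotopies induce homotopies.

\begin{lem} \label{product-tot-lem}
 Assume that\/ $\sW$ satisfies\/~\textup{(A1)} and is closed under
countable products.
 Let\/ $\dotsb\to C_1\to C_0\to X\to0$ be an exact complex.
 Then the cone of the morphism\/ $\Tot^\sqcap(C_\bu)\rarrow X$ belongs
to\/~$\sW$.
\end{lem}

\begin{proof}
 Put $T=\Tot^\sqcap(C_\bu)$, \ $C_{-1}=X$, and
$Z_n=\ker(C_n\to C_{n-1})$.
 Let $E_n=\Tot(Z_n\to C_n\to\dotsb\to C_0)$.
 The epimorphisms $C_{n+1}\rarrow Z_n$ define compatible closed
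morphisms $T\to E_{n+1}\to E_n\to X$.
 The objects $Y_n=\cone(E_n\to X)$ belong to $\sW$ by
Lemma~\ref{elementary-lem}(a).

 For any $Y\in\bA$ and $i\in\boZ$, the tower of groups
$\Hom^i_\bA(Y,E_n)$ is interleaved with the tower of surjections
$\bigoplus_{m\le n}\Hom^{i+m}_\bA(Y,C_m)$.
 So its limit is $\Hom^i_\bA(Y,T)$ and its $\varprojlim^1$ vanishes.
 Hence $1-\sh\colon\prod_nE_n\rarrow\prod_nE_n$ is a graded split
epimorphism with kernel~$T$.
 Likewise, $1-\sh\colon\prod_nX\rarrow\prod_nX$ is a split epimorphism
with kernel~$X$.
 Taking cones, we obtain an exact sequence
$$
 0\rarrow\cone(T\to X)\rarrow\prod\nolimits_nY_n\rarrow
 \prod\nolimits_nY_n\rarrow0.
$$
 Lemma~\ref{elementary-lem}(a) finishes the proof.
\end{proof}

\section{Directed Colimits from Products and Coproducts}
\label{colimits-secn}

 In this section, $\sW\subset\sK$ is a strictly full triangulated
subcategory satisfying~(A1) and~(A2).
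 Products enter only in Theorem~\ref{closure-thm}.

\subsection{The bar complex}
 Let $\theta$ be an ordinal and $(X_\alpha)_{\alpha<\theta}$ be
a direct system in $\sZ^0(\bA)$.
 We do not assume that it is continuous, or that its transition
morphisms are monomorphisms.
 For a subset $a\subset\theta$, put
$$
 B_m(a)=\coprod_{\alpha_0<\dotsb<\alpha_m,\ \alpha_i\in a}X_{\alpha_0}.
$$
 The differential $\partial=\sum_i(-1)^i\partial_i$ is the usual one.
 Here $\partial_i$ omits~$\alpha_i$, and $\partial_0$ also applies
the transition morphism $X_{\alpha_0}\rarrow X_{\alpha_1}$.
 The augmented complex
$B_\bu(a)\rarrow\varinjlim_{\alpha\in a}X_\alpha\rarrow0$ is split exact
when $a$ has a largest element.
 Since directed colimits are exact, it is exact for every~$a$.

\begin{lem} \label{omega-one-lem}
 The class\/ $\sW$ is closed under colimits of direct systems indexed
by\/~$\omega_1$.
\end{lem}

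\begin{proof}
 This rests on a classical bound for cohomological dimension
(cf.~\cite{Mit}), whose proof we recall.
 In the category of functors from $\omega_1^\op$ to abelian groups,
the constant functor $\boZ$ is the union of the chain of projective
subfunctors $P_\alpha$.
 Here $P_\alpha(\beta)$ is $\boZ$ for $\beta\le\alpha$ and zero
otherwise.
 The countable union $P_{<\alpha}=\bigcup_{\beta<\alpha}P_\beta$ has
projective dimension at most~$1$.
 So $P_\alpha/P_{<\alpha}$ has projective dimension at most~$2$, and
by Auslander's lemma~\cite{Aus} so does~$\boZ$.

 The bar complex of the system $(P_\alpha)$ is a projective resolution
of~$\boZ$.
 Therefore, the epimorphism $B_2\rarrow\coker(B_3\to B_2)$ splits for
this system.
 Given a system $(X_\alpha)_{\alpha<\omega_1}$ in $\sW$, apply
the additive colimit-preserving functor that takes $(P_\alpha)$
to~$(X_\alpha)$.
 We see that $N=\coker(B_3(\omega_1)\to B_2(\omega_1))$ is a direct
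summand of $B_2(\omega_1)$, so $N\in\sW$.
 Now use the exact sequence
$0\to N\to B_1(\omega_1)\to B_0(\omega_1)\to\varinjlim X_\alpha\to0$.
\end{proof}

\subsection{Subobjects indexed by finite sets}
 The next lemma deals with certain directed unions of arbitrary
cardinality.

\begin{lem} \label{finite-sets-lem}
 Let $U_s$ be subobjects of an object of\/ $\bA$, indexed by the finite
subsets $s$ of some set.
 Assume that
\begin{equation} \label{distributive-eqn}
 U_s\cap(U_{t_1}+\dotsb+U_{t_k})=U_{s\cap t_1}+\dotsb+U_{s\cap t_k}
\end{equation}
for all $k\ge1$ and all $s$, $t_1$,~\dots,~$t_k$.
 If every $U_s$ belongs to\/ $\sW$, then so does\/ $\sum_sU_s$.
\end{lem}

\begin{proof}
 By induction on~$k$, all the finite sums $U_{t_1}+\dotsb+U_{t_k}$
belong to~$\sW$.
 Indeed, put $V=U_{t_2}+\dotsb+U_{t_k}$.
 The kernel of the epimorphism $U_{t_1}\oplus V\rarrow U_{t_1}+V$ is
$U_{t_1}\cap V$, which is a sum of $k-1$ members of the family
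by~\eqref{distributive-eqn}.

 Put $U^n=\sum_{|s|\le n}U_s$, and put $U'_s=\sum_{t\subsetneq s}U_t$
for $s\ne\varnothing$.
 Let $|s|=n\ge1$.
 By~\eqref{distributive-eqn} and exactness of directed colimits,
$$
 U_s\cap\sum\nolimits_{|t|\le n,\ t\ne s}U_t\,=\,U'_s\,=\,
 U_s\cap U^{n-1}.
$$
 Hence the images of the subobjects $U_s$ with $|s|=n$ are independent
in $U^n/U^{n-1}$, and
$U^n/U^{n-1}\simeq\coprod_{|s|=n}U_s/U'_s\in\sW$.
 As $U^0=U_\varnothing\in\sW$, every $U^n$ belongs to~$\sW$.
 So does their union, by Lemma~\ref{elementary-lem}(b).
\end{proof}

\subsection{The filtration by order types}
 The following proposition is the key step.
 Notice that its conclusion concerns a product totalization, although
$\sW$ is not assumed to be closed under products.

\begin{prop} \label{order-type-prop}
 Let $\theta$ be an ordinal of uncountable cofinality and
$(X_\alpha)_{\alpha<\theta}$ be a direct system of objects of\/~$\sW$.
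 Then\/ $\Tot^\sqcap(B_\bu(\theta))\in\sW$.
\end{prop}

\begin{proof}
 Put $T(a)=\Tot^\sqcap(B_\bu(a))$ for $a\subset\theta$.
 These are subobjects of $T=T(\theta)$.
 Discarding the summands whose indices do not all belong to~$a$ defines
a nonclosed idempotent $p_a\in\Hom^0_\bA(T,T)$ with image $\Phi(T(a))$.
 We have $p_ap_b=p_{a\cap b}$.
 Applying $\Phi$ and then $p_a$, we obtain
\begin{equation} \label{T-distributive-eqn}
 T(a)\cap(T(b_1)+\dotsb+T(b_k))=T(a\cap b_1)+\dotsb+T(a\cap b_k).
\end{equation}
 For an ideal $\cI$ of subsets of $\theta$, let $T(\cI)$ be
the directed union of the subobjects $T(a)$ with $a\in\cI$.

 Denote the order type of a set of ordinals $a$ by $\otp(a)$.
 For $1\le\xi<\omega_1$, put
$$
 \cI_\xi=\{\,a\subset\theta\mid\otp(a)<\omega^\xi\,\},
$$
where $\omega^\xi$ is the ordinal power.
 This is an ideal: the order type of $a\cup b$ is at most the natural
(Hessenberg) sum of $\otp(a)$ and $\otp(b)$, and the ordinals below
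$\omega^\xi$ are closed under natural sums.
 Every countable subset of $\theta$ belongs to some~$\cI_\xi$.

 Consider a morphism to $T$ from a finitely presentable object.
 Its $m$-th component factors through a finite subcoproduct of
$B_m(\theta)[m]$.
 So the morphism factors through $T(a)$ for some countable~$a$.
 It follows that
$$
 T=\bigcup\nolimits_{1\le\xi<\omega_1}T(\cI_\xi).
$$
 By Lemma~\ref{omega-one-lem}, it suffices to show that
$T(\cI_\xi)\in\sW$ for all~$\xi$.
 We use induction on~$\xi$.

 The ideal $\cI_1$ consists of the finite sets.
 For a finite set~$s$, the object $T(s)$ is the totalization of
a finite complex with terms in~$\sW$.
 So $T(\cI_1)\in\sW$ by~\eqref{T-distributive-eqn} and
Lemma~\ref{finite-sets-lem}.
 For a limit ordinal $\xi$, the object $T(\cI_\xi)$ is the union of
the countable chain of its predecessors, and
Lemma~\ref{elementary-lem}(b) applies.

 Now assume that $T(\cI_\xi)\in\sW$.
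 For $a\in\cI_{\xi+1}$, put
$$
 D(a)=\{\,\beta>0\mid a\cap[\gamma,\beta)\notin\cI_\xi
 \text{ for all }\gamma<\beta\,\}.
$$
 We need three properties of this set of ordinals.

\smallskip
 (i)~\emph{$D(a)$ is a finite subset of\/~$\theta$.}
 If $\beta_1<\dotsb<\beta_n$ belong to $D(a)$ and $\beta_0=0$, then each
set $a\cap[\beta_{i-1},\beta_i)$ has order type at least~$\omega^\xi$.
 So $\omega^\xi\cdot n\le\otp(a)<\omega^{\xi+1}$, which bounds~$n$.
 Every element of $D(a)$ is a limit of elements of~$a$.
 Since $a$ is countable and $\theta$ has uncountable cofinality, such
limits are less than~$\theta$.

 (ii)~\emph{$D(a\cup b)=D(a)\cup D(b)$.}
 This holds because $\cI_\xi$ is an ideal.

 (iii)~\emph{$D(a)=\varnothing$ if and only if $a\in\cI_\xi$.}
 Suppose that $\otp(a)\ge\omega^\xi$.
 Every nonempty final segment of $\omega^\xi$ has order
type~$\omega^\xi$, so the supremum of the first $\omega^\xi$ elements
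of~$a$ belongs to $D(a)$.
 The other implication is clear.
\smallskip

 For a finite subset $s\subset\theta$, put
$$
 \cJ_s=\{\,a\in\cI_{\xi+1}\mid D(a)\subset s\,\}
 \quad\text{and}\quad U_s=T(\cJ_s).
$$
 By~(ii), each $\cJ_s$ is an ideal, and $a\cap b\in\cJ_{s\cap t}$
whenever $a\in\cJ_s$ and $b\in\cJ_t$.
 Passing to directed unions in~\eqref{T-distributive-eqn}, we see that
the family $(U_s)$ satisfies~\eqref{distributive-eqn}.
 By~(i) we have $\sum_sU_s=T(\cI_{\xi+1})$, and by~(iii) we have
$U_\varnothing=T(\cI_\xi)\in\sW$.
 In view of Lemma~\ref{finite-sets-lem}, it remains to prove that
\emph{the inclusion $U_\varnothing\rarrow U_s$ is a homotopy
equivalence} for every~$s$.

 Choose an upper bound $\gamma<\theta$ of~$s$, and put
$r(\alpha)=\max(\alpha,\gamma)$.
 Define an endomorphism $r_*$ of $B_\bu(\theta)$ and a homotopy~$h$ on
the summands by
\begin{align*}
 r_*(\alpha_0,\dotsc,\alpha_m)&=(r\alpha_0,\dotsc,r\alpha_m), \\
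 h(\alpha_0,\dotsc,\alpha_m)&=\sum\nolimits_{i=0}^m(-1)^i
 (\alpha_0,\dotsc,\alpha_i,r\alpha_i,\dotsc,r\alpha_m).
\end{align*}
 Terms with a repeated index are omitted.
 On the coefficients, $r_*$ acts by the transition morphism
$X_{\alpha_0}\rarrow X_{r\alpha_0}$ and $h$ acts by the identity.
 Since $r$ is monotone and $r(\alpha)\ge\alpha$, this $h$ is the usual
prism operator on normalized chains.
 Thus $\partial h+h\partial=r_*-\id$.
 We use the same letters for the induced closed endomorphism of $T$
and the induced homotopy.

 The morphism $r_*$ takes $T(a)$ into $T(r(a))$, and $h$ takes $T(a)$
into $T(a\cup\{\gamma\})$.
 Let $a\in\cJ_s$.
 Any element of $D(a\cap[\gamma,\theta))$ would belong to $s$ and be
greater than~$\gamma$, so there is none.
 Since $r(a)\subset\{\gamma\}\cup(a\cap[\gamma,\theta))$, we get
$r(a)\in\cJ_\varnothing$.
 Hence $r_*$ restricts to a morphism $U_s\rarrow U_\varnothing$.
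 Moreover, $D(a\cup\{\gamma\})=D(a)$, so $h$ preserves both $U_s$
and~$U_\varnothing$.
 Therefore, $r_*$ is a homotopy inverse to the inclusion.
\end{proof}

\subsection{The closure theorem}

\begin{thm} \label{closure-thm}
 Let\/ $\sW\subset\sK$ be a strictly full triangulated subcategory
satisfying\/~\textup{(A1)} and\/~\textup{(A2)} and closed under
countable products.
 Then\/ $\sW$ is closed under directed colimits in\/ $\sZ^0(\bA)$.
 In particular, it contains all the Becker-coacyclic objects.
\end{thm}

\begin{proof}
 By~\cite[Corollary~1.7]{AR}, it is enough to consider direct systems
$(X_\alpha)_{\alpha<\theta}$ in $\sW$ indexed by limit ordinals.
 Let $X$ be the colimit.
 If $\theta$ has countable cofinality, use
Lemma~\ref{elementary-lem}(b).
 Otherwise, $T=\Tot^\sqcap(B_\bu(\theta))$ belongs to $\sW$ by
Proposition~\ref{order-type-prop}, and the cone of $T\rarrow X$ belongs
to $\sW$ by Lemma~\ref{product-tot-lem}.
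 So $X\in\sW$.
 The last assertion follows from the description of the
Becker-coacyclic objects recalled in Section~\ref{setting-subsecn}.
\end{proof}

\section{Idempotent Ideals} \label{ideals-secn}

 From now on, $\sW$ is an acyclicity class.
 The results of this section are modelled on~\cite{Kra1,Kra2}, with
Theorem~\ref{closure-thm} making up for the lack of compact generation.

\subsection{The ideal of an acyclicity class}
 An ideal of morphisms $\fJ$ in $\sK_\fp$ is \emph{idempotent} if each
of its members is a composition of two of its members.
 We denote by $\fJ^\perp\subset\sK$ the class of all $X$ such that
$\Hom_\sK(v,X[n])=0$ for all $v\in\fJ$ and $n\in\boZ$.

\begin{lem} \label{perp-lem}
 If\/ $\fJ$ is idempotent, then\/ $\fJ^\perp$ is a triangulated
subcategory closed under products and coproducts.
\end{lem}

\begin{proof}
 Only closure under extensions needs an argument.
 Let $X\to Y\to Z\to X[1]$ be a distinguished triangle with
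$X$, $Z\in\fJ^\perp$.
 Let $v=v_2v_1\colon F\rarrow G$ with $v_1$, $v_2\in\fJ$, and let
$g\colon G\rarrow Y$ be a morphism.
 The composition of $gv_2$ with $Y\rarrow Z$ vanishes, so $gv_2$ factors
through~$X$.
 Hence $gv_2v_1=0$.
\end{proof}

 Let $\fJ_\sW$ be the ideal of all morphisms $v$ in $\sK_\fp$ such that
$\Hom_\sK(v,W)=0$ for all $W\in\sW$.
 It is stable under shifts.

\begin{lem} \label{detection-lem}
 For every $X\in\sK$ there is a distinguished triangle
$$
 X'\rarrow X\rarrow W\rarrow X'[1]
$$
with $W\in\sW$ and the following property.
 If $F\in\sK_\fp$ and a morphism $w\colon F\rarrow X$ factors through
$X'$, then $w=uv$ for some $v\colon F\rarrow G$ in\/ $\fJ_\sW$ and some
$u\colon G\rarrow X$.
\end{lem}

\begin{proof}
 Let $w\colon F\rarrow X$ be a morphism that has no factorization
$w=uv$ of this kind.
 We will construct $g_w\colon X\rarrow W_w$ with $W_w\in\sW$ and
$g_ww\ne0$ in~$\sK$.

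 Write $X=\varinjlim_{j\in J}G_j$ with $J$ directed and $G_j$ finitely
presentable.
 After replacing $J$ by a cofinal subset, a representative of $w$ lifts
to compatible closed morphisms $w_j\colon F\rarrow G_j$.
 None of them represents a morphism in~$\fJ_\sW$.
 So there are closed morphisms $g_j\colon G_j\rarrow W_j$ with
$W_j\in\sW$ such that $g_jw_j$ is not homotopic to zero.
 Put
$$
 W_w=\varinjlim\nolimits_{j\in J}\ \prod\nolimits_{l\ge j}W_l.
$$
 This object belongs to $\sW$ by~(A3) and Theorem~\ref{closure-thm}.
 The morphisms $G_j\to G_l\to W_l$ define a closed morphism
$g_w\colon X\rarrow W_w$.
 Suppose that $g_ww=0$ in~$\sK$.
 Since $\Hom_\sK(F,{-})$ preserves directed colimits, the morphism
$(g_lw_l)_{l\ge j}\colon F\rarrow\prod_{l\ge j}W_l$ is then homotopic to
zero for some~$j$.
 This contradicts the choice of~$g_j$.

 Finally, let $X\rarrow W=\prod_wW_w$ have the components~$g_w$, where
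$w$ runs over all such morphisms from the objects of a skeleton
of~$\sK_\fp$.
 Complete it to a distinguished triangle.
\end{proof}

\begin{thm} \label{ideal-thm}
 The ideal\/ $\fJ_\sW$ is idempotent, and\/ $\sW=\fJ_\sW^\perp$.
\end{thm}

\begin{proof}
 Let $v\colon F\rarrow G$ belong to~$\fJ_\sW$.
 Apply Lemma~\ref{detection-lem} twice to obtain morphisms
$G''\rarrow G'\rarrow G$.
 The cone of their composition belongs to $\sW$, so $v$ lifts to~$G''$.
 By the lemma, the resulting morphism $F\rarrow G'$ is a composition of
some $v_1\colon F\rarrow H$ in $\fJ_\sW$ with a morphism $H\rarrow G'$.
 By the lemma again, the composition $v_2\colon H\rarrow G'\rarrow G$
factors through a member of $\fJ_\sW$, and so belongs to~$\fJ_\sW$.
 As $v=v_2v_1$, the ideal is idempotent.

 Clearly $\sW\subset\fJ_\sW^\perp$.
 Let $X\in\fJ_\sW^\perp$.
 Iterating Lemma~\ref{detection-lem} and choosing representatives, we
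get a tower of closed morphisms $\dotsb\to X_2\to X_1\to X_0=X$ with
cones in~$\sW$.
 All the objects $X_n$ belong to $\fJ_\sW^\perp$ by
Lemma~\ref{perp-lem}.
 So the maps $\Hom_\sK(F,X_{n+1})\rarrow\Hom_\sK(F,X_n)$ vanish for all
$F\in\sK_\fp$.
 Put
$$
 Y=\cone\bigl(1-\sh\colon\textstyle\prod_nX_n\to\prod_nX_n\bigr).
$$
 Then $\Hom_\sK(F,Y)=0$ for all $F\in\sK_\fp$.
 By Lemma~\ref{pure-acyclic-lem} and Theorem~\ref{closure-thm}, we have
$Y\in\sW$.
 The morphism $\prod_nX_n\rarrow\prod_nX$ commutes with $\sh$ and has
its cone in~$\sW$.
 Hence the cone of $1-\sh\colon\prod_nX\rarrow\prod_nX$ also belongs
to~$\sW$.
 This cone is isomorphic to $X[1]$ in~$\sK$.
\end{proof}

\subsection{Telescopes}
 Consider the sequences $F_0\to F_1\to F_2\to\dotsb$ of closed
morphisms between finitely presentable objects whose homotopy classes
belong to~$\fJ_\sW$.
 Let $\sS_\sW$ be a set of representatives of their telescopes
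$\cone(1-\sh\colon\coprod_nF_n\to\coprod_nF_n)$.
 Orthogonals of classes of objects are taken in $\sK$ and with respect
to all shifts.

\begin{cor} \label{telescope-cor}
 One has\/ $\sW=\sS_\sW^\perp$.
\end{cor}

\begin{proof}
 For $W\in\sW$ and a sequence as above, $\sh$ acts by zero on
$\Hom_\sK(\coprod_nF_n,W)$.
 So $\sW\subset\sS_\sW^\perp$.
 Conversely, let $v_0\colon F_0\rarrow G$ belong to~$\fJ_\sW$.
 By idempotency, we can write successively $v_n=v_{n+1}u_n$ with
$u_n\colon F_n\rarrow F_{n+1}$ and $v_{n+1}\colon F_{n+1}\rarrow G$
in~$\fJ_\sW$.
 Then $v_0$ factors in $\sK$ through the telescope of the sequence
$(u_n)$.
 Hence $\sS_\sW^\perp\subset\fJ_\sW^\perp=\sW$.
\end{proof}

\section{Resolutions and Dualizability} \label{resolutions-secn}

\subsection{Dualizability} \label{dualizability-subsecn}
 Let $\sP\subset\sK$ be the localizing subcategory generated by
$\sK_\fp$, and let $\bC$ be a small DG-category equivalent to
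the DG-category of finitely presentable objects of~$\bA$.
 The objects of $\sK_\fp$ are compact in~$\sK$.
 So $\sP$ is compactly generated, and the restricted Yoneda DG-functor
identifies it with the derived category of right DG-modules
over~$\bC$ \,\cite[Section~4.2]{Kel1}.
 Every triangulated subcategory of $\sK$ is enhanced by
the corresponding full DG-subcategory of~$\bA$.

\begin{thm} \label{dualizable-thm}
 Every $X\in\sK$ fits into a distinguished triangle
$$
 \Gamma X\rarrow X\rarrow LX\rarrow\Gamma X[1]
 \quad\text{with $\Gamma X\in{}^\perp\sW$ and $LX\in\sW$.}
$$
 So the functor\/ $\sK\rarrow\sD_\sW(\bA)$ has a left adjoint, which
identifies\/ $\sD_\sW(\bA)$ with\/~${}^\perp\sW$.
 This category is well-generated, and its enhancement is dualizable.
\end{thm}

\begin{proof}
 Let $\sL\subset\sP$ be the localizing subcategory generated
by~$\sS_\sW$.
 It is well-generated by~\cite[Theorem~7.2.1]{Kra3}.
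 By Brown representability~\cite[Theorem~5.1.1]{Kra3}, the inclusion
$\sL\rarrow\sK$ has a right adjoint~$\Gamma$.
 The cone of $\Gamma X\rarrow X$ belongs to $\sL^\perp$, which is $\sW$
by Corollary~\ref{telescope-cor}.
 This gives the triangles and shows that $\sL={}^\perp\sW$.

 Both $\sL$ and $\sW$ are closed under coproducts, so $\Gamma$ preserves
coproducts.
 On the level of stable $\infty$-categories, the inclusion
$\sL\rarrow\sP$ and its right adjoint $\Gamma|_\sP$ therefore both
preserve colimits.
 They exhibit $\sL$ as a retract of the compactly generated
category~$\sP$.
\end{proof}

\subsection{The injective model structure}
 We will use three results from~\cite{PS} on cotorsion pairs
in $\sZ^0(\bA)$.
\begin{itemize}
\item[(C1)] If $X$ is graded-projective or $Y$ is graded-injective,
then $\Ext^1(X,Y)\simeq\Hom_\sK(X,Y[1])$ \,\cite[Lemma~6.1]{PS}.
\item[(C2)] The cotorsion pair generated by a set $\sS$ is complete if
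its left class is generating and its right class is cogenerating.
 If the transfinitely iterated extensions of objects of $\sS$ form
a generating class, then the left class consists of their direct
summands~\cite[Theorem~4.4]{PS}.
\item[(C3)] A shift-invariant complete cotorsion pair $(\sW,\sR)$ with
$\sR$ consisting of graded-injective objects defines an injective
abelian model structure with weakly trivial objects~$\sW$.
 The dual statement holds if $\bA$ has enough projective
objects~\cite[Lemmas~5.9, 6.4, and~7.3]{PS}.
\end{itemize}

\begin{thm} \label{injective-thm}
 There is an injective abelian model structure on\/ $\sZ^0(\bA)$ whose
weakly trivial objects are the objects of\/~$\sW$.
 Its fibrant objects are the graded-injective objects of\/~$\sW^\perp$.
 The functor\/ $\sK\rarrow\sD_\sW(\bA)$ has a right adjoint.
\end{thm}

\begin{proof}
 By~\cite[Theorem~7.11 and Corollary~7.12]{PS}, there is a set $\sS_0$
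of contractible objects whose right $\Ext^1$-orthogonal is the class of
graded-injective objects, and whose transfinitely iterated extensions
form a generating class.
 Adjoin to $\sS_0$ all the shifts of the objects $LF$, with $F$ in
a skeleton of~$\sK_\fp$.
 Let $(\sW',\sR)$ be the cotorsion pair generated by this set.
 By~(C1), the class $\sR$ consists of the graded-injective objects $J$
with $\Hom_\sK(LF,J[n])=0$ for all $F$ and~$n$.
 It contains the injective objects, so the pair is complete by~(C2).
 By Theorem~\ref{closure-thm}, the class $\sW$ is closed under
transfinitely iterated extensions.
 Hence~(C2) also gives $\sW'\subset\sW$.

 Let $X\in\sW$.
 Choose an exact sequence $0\to J\to X'\to X\to0$ with $X'\in\sW'$ and
$J\in\sR$.
 Then $J\in\sW$, so $\Hom_\sK(F,J)\simeq\Hom_\sK(LF,J)=0$ for all
$F\in\sK_\fp$.
 By Lemma~\ref{pure-acyclic-lem}, the graded-injective object $J$ is
Becker-coacyclic, and therefore contractible.
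 By~(C1) the sequence splits, so $X\in\sW'$.

 Thus $(\sW,\sR)$ is a complete cotorsion pair, and~(C3) applies.
 By~(C1), the class $\sR$ consists of the graded-injective objects
of~$\sW^\perp$.
 Every object embeds into an object of $\sR$ with the cokernel, hence
also the cone, in~$\sW$.
 This provides the right adjoint.
\end{proof}

\subsection{The projective model structure}
 In the rest of this section, $\bA$ has enough projective objects.
 The projective objects of $\sZ^0(\bA)$ are then the contractible
graded-projective objects~\cite[Lemma~6.3]{PS}.

 Let $\fP$ be the ideal in $\sK_\fp$ formed by the classes of the closed
morphisms that factor in $\bA^0$ through a graded-projective object.

\begin{lem} \label{factor-lem}
 Let $v\colon F\rarrow G$ belong to\/ $\fJ_\sW$, and let
$b\colon Q\rarrow G$ be an epimorphism in\/ $\sZ^0(\bA)$ with $Q$
projective.
 Then $v$ is represented by a closed morphism of the form $ba$ with
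$a\in\Hom^0_\bA(F,Q)$.
 In particular, $\fJ_\sW\subset\fP$.
\end{lem}

\begin{proof}
 Put $G_1=\cone(\ker b\to Q)$.
 The natural closed morphism $q\colon G_1\rarrow G$ is the composition of
the nonclosed projection $G_1\rarrow Q$ with~$b$.
 Its cone belongs to $\sW$ by~(A1).
 So the composition of $v$ with $G\rarrow\cone(q)$ vanishes, and $v$
factors through $q$ in~$\sK$.
\end{proof}

\begin{lem} \label{elimination-lem}
 Let $b\colon Q\rarrow X$ be a closed morphism with $Q$ contractible.
 Let $a\in\Hom^0_\bA(X,Q)$ be such that $f=ba$ is closed.
 Then\/ $\cone(1-f)$ is homotopy equivalent to $N[1]$ for an object $N$
isomorphic to $Q$ in\/~$\bA^0$.
\end{lem}

\begin{proof}
 The closed morphism $g=(1-f,\,b)\colon X\oplus Q\rarrow X$ has
the section $(1,a)$ in~$\bA^0$.
 Put $N=\ker g$.
 Both $N$ and $0\oplus Q$ are complements to the image of this section,
so they are isomorphic in~$\bA^0$.
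 In $\sK$ we have $N[1]\simeq\cone(g)\simeq\cone(1-f)$, because $Q$ is
contractible.
\end{proof}

\begin{thm} \label{projective-thm}
 Assume that\/ $\bA$ has enough projective objects.
 Then\/ $\sW=\sS^\perp$ for a set\/ $\sS$ of graded-projective objects.
 In particular, $\sW$ contains all the Becker-contraacyclic objects.
 There is a projective abelian model structure on\/ $\sZ^0(\bA)$ whose
weakly trivial objects are the objects of\/~$\sW$.
 Its cofibrant objects are the graded-projective objects
of\/~${}^\perp\sW$.
\end{thm}

\begin{proof}
 Consider a sequence $(F_n)$ defining an object of~$\sS_\sW$.
 Replacing its transition morphisms by homotopic ones does not change
the telescope up to isomorphism.
 So by Lemma~\ref{factor-lem} we may assume that they have the form
$b_na_n$, where $b_n\colon Q_n\rarrow F_{n+1}$ is closed and $Q_n$ is
projective.
 Apply Lemma~\ref{elimination-lem} to $X=\coprod_nF_n$, \
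$Q=\coprod_nQ_n$, and $f=\sh$.
 It shows that the telescope is homotopy equivalent to
a graded-projective object.
 Let $\sS$ consist of these graded-projective objects and their shifts.
 Then $\sW=\sS^\perp$ by Corollary~\ref{telescope-cor}.

 By~(C1), the set $\sS$ generates a cotorsion pair with right
class~$\sW$.
 Its left class contains the projective objects, and every object $X$
embeds into $\cone(\id_X)\in\sW$.
 So the pair is complete by~(C2).
 The left class is $\Ext^1$-orthogonal to the Becker-contraacyclic
objects.
 By~\cite[Theorem~6.16]{PS}, it therefore consists of graded-projective
objects.
 Now~(C1) identifies this class, and~(C3) gives the model structure.
\end{proof}

 Theorems~\ref{intro-closure} and~\ref{intro-structure} are now proved.
 We also obtain a test for complete acyclicity that involves only
finitely presentable objects.

\begin{cor} \label{criterion-cor}
 Assume that\/ $\bA$ has enough projective objects.
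 Then there is a largest idempotent ideal\/ $\fJ$ contained in\/~$\fP$,
and\/ $\fJ^\perp$ is the class of completely acyclic objects.
\end{cor}

\begin{proof}
 Let $\sW$ be the class of completely acyclic objects.
 By Theorem~\ref{ideal-thm} and Lemma~\ref{factor-lem}, it suffices to
show that $\fJ_\sW$ contains every idempotent ideal $\fJ'\subset\fP$.

 Let $E$ be the totalization of an exact sequence
$0\to X'\to X\to X''\to0$.
 Up to a shift, the complex $\Hom^\bu_\bA(G,E)$ is naturally
quasi-isomorphic to the cokernel of
$\Hom^\bu_\bA(G,X)\rarrow\Hom^\bu_\bA(G,X'')$.
 A closed morphism $F\rarrow G$ factoring in $\bA^0$ through
a graded-projective object induces the zero map of these cokernels.
 So $E\in(\fJ')^\perp$.
 By Lemma~\ref{perp-lem}, $(\fJ')^\perp$ is an acyclicity class.
 Hence it contains $\sW$, which means that $\fJ'\subset\fJ_\sW$.
\end{proof}

\section{Complete Derived Categories of CDG-Rings} \label{cdg-secn}

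 In this section, $\bA$ is the DG-category of left CDG-modules over
a CDG-ring $R=(R^*,d,h)$.
 The category $\sZ^0(\bA)$ is the category of graded modules over
a graded ring that is free of rank two over~$R^*$
\,\cite[Section~2.6]{PS}.
 So all the preceding results apply.
 We say that a CDG-module is \emph{finite projective} if its underlying
graded $R^*$-module is finitely generated and projective.
 Every finitely presentable CDG-module is the cokernel of a closed
morphism of contractible finite projective ones.

\subsection{The conventional derived category}
 If $h=0$, then the acyclic DG-modules form an acyclicity class.
 So the conventional derived category is a quotient of $\sD^\cmp(R)$.

\begin{prop} \label{conventional-prop}
 If $R$ is a DG-ring with $R^n=0$ for $n>0$, then every acyclic
DG-module over $R$ is completely acyclic.
\end{prop}

\begin{proof}
 Let $X$ be acyclic.
 Its canonical truncations $\tau_{\le n}X$ are DG-submodules.
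 Each quotient $\tau_{\le n}X/\tau_{\le n-1}X$ has two terms, and
the inverse of its differential is an $R^*$-linear contracting homotopy.
 By Lemma~\ref{elementary-lem}, the DG-modules $Y_m=X/\tau_{\le-m}X$ are
completely acyclic.
 Finally, $X$ is the kernel of the epimorphism
$1-\sh\colon\prod_mY_m\rarrow\prod_mY_m$.
\end{proof}

\subsection{Compact objects}

\begin{thm} \label{compact-thm}
 The homotopy category of finite projective CDG-modules maps fully
faithfully to the compact objects of\/ $\sD^\cmp(R)$.
 For every compact object $X\in\sD^\cmp(R)$, the object $X\oplus X[1]$
is isomorphic to a finite projective CDG-module.
\end{thm}

\begin{proof}
 Let $\sW$ be the class of completely acyclic CDG-modules.
 If $E$ is finite projective, then the functor $\Hom^\bu_\bA(E,{-})$ is
exact and preserves products and coproducts.
 So $\{E\}^\perp$ is an acyclicity class, and it contains~$\sW$.
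 Thus $E$ is a compact object of ${}^\perp\sW\simeq\sD^\cmp(R)$.

 Conversely, let $X$ be compact in~${}^\perp\sW$.
 Since $\Gamma$ preserves coproducts, $X$ is compact in~$\sP$.
 So $X$ is a direct summand in $\sK$ of some $F\in\sK_\fp$
\,\cite[Theorem~2.1]{Neem}.
 The idempotent $e\colon F\to X\to F$ belongs to $\fJ_\sW$, and
$\cone(1-e)\simeq X\oplus X[1]$.
 Choose an epimorphism $Q\rarrow F$ with $Q$ contractible and finite
projective.
 By Lemmas~\ref{factor-lem} and~\ref{elimination-lem}, the object
$\cone(1-e)$ is homotopy equivalent to a finite projective CDG-module.
\end{proof}

 In the coherent case this tells when the complete derived category
agrees with Becker's coderived category $\sD^\bco(R)$.

\begin{cor}
 Assume that $R^*$ is graded left coherent.
 Then the following conditions are equivalent:
\begin{enumerate}
\item the functor\/ $\sD^\bco(R)\rarrow\sD^\cmp(R)$ is an equivalence;
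\item products of Becker-coacyclic CDG-modules are Becker-coacyclic;
\item the finite projective CDG-modules generate the absolute derived
category of finitely presentable CDG-modules as a thick subcategory.
\end{enumerate}
\end{cor}

\begin{proof}
 The functor in~(1) exists by Theorem~\ref{closure-thm}.
 The Becker-coacyclic objects satisfy~(A1) and~(A2)
\,\cite[Lemma~7.9]{PS}, so (1) and~(2) are equivalent.
 By~\cite[Theorem~8.19]{PS}, the absolute derived category in~(3) is
a full subcategory of compact generators in $\sD^\bco(R)$.
 So (1) implies~(3) by Theorem~\ref{compact-thm}.
 Assume~(3), and let $X$ be completely acyclic.
 Any finite projective $E$ is left orthogonal to the Becker-coacyclic
objects, so $\Hom_{\sD^\bco(R)}(E,X)=\Hom_\sK(E,X)=0$.
 These objects $E$ generate $\sD^\bco(R)$, so $X$ is Becker-coacyclic.
\end{proof}

\subsection{Duality}
 Denote by $\sK'$, $\sK'_\fp$, and $\sP'$ the analogues of $\sK$,
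$\sK_\fp$, and $\sP$ for right CDG-modules.
 The tensor product $Y\ot_RX$ of a right and a left CDG-module is
a complex of abelian groups.
 The graded character module $X^+=\Hom_\boZ(X,\boQ/\boZ)$ is
a CDG-module on the other side, and
\begin{equation} \label{adjunction-eqn}
 \Hom^\bu(X,Y^+)\simeq(Y\ot_RX)^+\simeq\Hom^\bu(Y,X^+).
\end{equation}
 The next lemma uses the transpose of Auslander and Bridger~\cite{AB}.

\begin{lem} \label{transpose-lem}
 For every $Y\in\sK'_\fp$ there are an object $Y^t\in\sK_\fp$ and
a class $c\in H^{-2}(Y\ot_RY^t)$ such that the maps
\begin{align*}
 \Hom_\sK(Y^t,X)&\rarrow H^{-2}(Y\ot_RX), & g&\longmapsto(1\ot g)c, \\
 \Hom_{\sK'}(Y,Z)&\rarrow H^{-2}(Z\ot_RY^t), & f&\longmapsto(f\ot1)c
\end{align*}
are bijective for all $X\in\sK$ and $Z\in\sK'$.
 Every object of\/ $\sK_\fp$ occurs as some~$Y^t$.
\end{lem}

\begin{proof}
 Write $Y=\coker(p\colon Q_1\to Q_0)$ with $Q_i$ contractible and finite
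projective.
 The duals $Q_i^*=\Hom_{R^\op}(Q_i,R)$ are left CDG-modules with the same
properties.
 Put $Y^t=\coker(p^*\colon Q_0^*\to Q_1^*)$.
 Every finitely presentable left CDG-module arises in this way.

 Let $e_i\in Q_i\ot_RQ_i^*$ be the canonical cocycle of degree~$0$.
 Then $(p\ot1)e_1=(1\ot p^*)e_0$.
 Applying morphisms to $e_i$ gives isomorphisms of complexes
$\Hom^\bu(Q_i^*,X)\simeq Q_i\ot_RX$ and
$\Hom^\bu(Q_i,Z)\simeq Z\ot_RQ_i^*$.
 So we have exact sequences of complexes
\begin{gather*}
 0\rarrow\Hom^\bu(Y^t,X)\rarrow Q_1\ot_RX\rarrow Q_0\ot_RX
 \rarrow Y\ot_RX\rarrow0, \\
 0\rarrow\Hom^\bu(Y,Z)\rarrow Z\ot_RQ_0^*\rarrow Z\ot_RQ_1^*
 \rarrow Z\ot_RY^t\rarrow0.
\end{gather*}
 Their middle terms are acyclic.
 Hence the double connecting maps are natural isomorphisms
$H^{-2}(Y\ot_RX)\simeq\Hom_\sK(Y^t,X)$ and
$H^{-2}(Z\ot_RY^t)\simeq\Hom_{\sK'}(Y,Z)$.

 Choose $s_i\in Q_i\ot_RQ_i^*$ with $ds_i=e_i$.
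 The element $(p\ot1)s_1-(1\ot p^*)s_0$ is a cocycle in the acyclic
complex $Q_0\ot_RQ_1^*$, so it equals $dz$ for some $z$ of degree~$-2$.
 The image of $z$ in $Y\ot_RY^t$ is a cocycle; let $c$ be its class.
 By construction, the first isomorphism (for $X=Y^t$) takes $c$ to
$\id_{Y^t}$, and the second (for $Z=Y$) takes $c$ to $-\id_Y$.
 By naturality, the maps in the lemma are inverse to these isomorphisms,
up to sign.
\end{proof}

 For an acyclicity class $\sW$ of left CDG-modules, put
$\sW^\vee=\{\,Y\in\sK'\mid Y^+\in\sW\,\}$.
 By the \emph{dual} of $\sD_\sW(\bA)$ we mean the category of
$\boZ$-linear colimit-preserving functors from its enhancement to
the derived $\infty$-category of abelian groups.

\begin{thm} \label{duality-thm}
\textup{(a)} The assignment\/ $\sW\longmapsto\sW^\vee$ is
an inclusion-preserving bijection between the acyclicity classes of left
and of right CDG-modules.
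 In particular, $X$ is completely acyclic if and only if $X^+$ is. \par
\textup{(b)} The tensor product identifies\/
${}^\perp(\sW^\vee)\simeq\sK'/\sW^\vee$ with the dual of\/
${}^\perp\sW\simeq\sD_\sW(\bA)$.
 In particular, $\sD^\cmp(R^\op)$ is the dual of\/ $\sD^\cmp(R)$.
\end{thm}

\begin{proof}
 Part~(a): the class $\sW^\vee$ is triangulated and satisfies~(A1),
because the functor $Y\longmapsto Y^+$ is exact.
 By Theorem~\ref{ideal-thm} and~\eqref{adjunction-eqn}, we have
$Y\in\sW^\vee$ if and only if $H^*(Y\ot_Rv)=0$ for all $v\in\fJ_\sW$.
 Tensoring with a finitely presentable module preserves coproducts and
products, so (A2) and~(A3) hold as well.
 For $F\in\sK_\fp$, we have
$\Hom^\bu(F,X^{++})\simeq\Hom^\bu(F,X)^{++}$.
 By Theorem~\ref{ideal-thm} again, $X^{++}\in\sW$ if and only if
$X\in\sW$.
 So $\sW^{\vee\vee}=\sW$, and the same holds with the sides exchanged.
 The bijection matches the smallest acyclicity classes.

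 Part~(b): let $\bC$ be as in Section~\ref{dualizability-subsecn}.
 Restriction to $\bC$ identifies the dual of $\sP$ with the derived
category of left DG-modules over~$\bC$ \,\cite[Section~7]{Toen}.
 For $Y\in\sP'$, let $\Theta(Y)$ be the restriction of $Y\ot_R{-}$
to~$\bC$.
 The functor $\Theta$ preserves coproducts.
 For $Y\in\sK'_\fp$, the first bijection in Lemma~\ref{transpose-lem}
says that $c$ defines a quasi-isomorphism
$\Hom^\bu(Y^t,{-})[2]\rarrow\Theta(Y)$.
 By the Yoneda lemma, the second bijection then says that $\Theta$ is
fully faithful on~$\sK'_\fp$.
 So $\Theta$ maps the compact generators of $\sP'$ fully faithfully onto
a set of compact generators.
 Hence it is an equivalence between $\sP'$ and the dual of~$\sP$.

 The functor $\Gamma$ identifies ${}^\perp\sW$ with $\sP/(\sP\cap\sW)$.
 So the dual of ${}^\perp\sW$ consists of those $Y\in\sP'$ for which
$Y\ot_RW$ is acyclic for all $W\in\sP\cap\sW$.
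 By Lemma~\ref{transpose-lem}, the complex $Y\ot_RX$ is acyclic whenever
$Y\in\sP'$ and $X\in\sP^\perp$.
 Every $W\in\sW$ is an extension in $\sK$ of an object of
$\sP^\perp\subset\sW$ by an object of $\sP\cap\sW$.
 So the condition on $Y$ says that $Y\ot_RW$ is acyclic for all
$W\in\sW$.

 Any $Y\in{}^\perp(\sW^\vee)$ belongs to $\sP'$ and satisfies this
condition, by~\eqref{adjunction-eqn} and part~(a).
 Conversely, let $Y\in\sP'$ satisfy it.
 Take a distinguished triangle $Y_1\to Y\to Y_2\to Y_1[1]$ with
$Y_1\in{}^\perp(\sW^\vee)$ and $Y_2\in\sW^\vee$.
 Then $Y_2\in\sP'$, and $Y_2\ot_RX$ is acyclic for $X\in\sW$.
 It is also acyclic for $X\in{}^\perp\sW$, by~\eqref{adjunction-eqn}.
 By Theorem~\ref{dualizable-thm}, it is acyclic for all~$X$.
 Thus $\Theta(Y_2)=0$, so $Y_2=0$ and $Y\simeq Y_1$.
\end{proof}

\subsection{Failure of compact generation}
 The last example shows that ``dualizable'' cannot be replaced with
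``compactly generated'' in Theorem~\ref{dualizable-thm}, even for
the smallest acyclicity class.

\begin{ex}
 Let $V$ be a valuation ring with value group $\boQ$ and maximal
ideal~$\fm$.
 Then $\fm$ is a flat $V$-module, and the multiplication
$\fm\ot_V\fm\rarrow\fm$ is an isomorphism.
 Consider the graded ring
$$
 R=V\oplus\fm\epsilon\ \subset\ V[\epsilon]/(\epsilon^2),
 \qquad\deg\epsilon=1,
$$
with $d=0$ and $h=0$.
 We claim that $\sD^\cmp(R)$ is not compactly generated.

 Although $\epsilon\notin R$, it acts on $\fm\ot_VY$ for any DG-module
$Y$ over $R$, by the rule $\epsilon(mm'\ot y)=m\ot(m'\epsilon)y$.
 This operator has square zero and anticommutes with~$d_Y$.
 So
$$
 \Lambda(Y)=(\fm\ot_VY,\ d_Y-\epsilon)
$$
is a complex of $V$-modules.
 The assignment $\Lambda$ is an exact DG-functor preserving coproducts.

 Let $(Y_i)$ be a family of DG-modules.
 Both $\fm\ot_V\prod_iY_i$ and $\prod_i(\fm\ot_VY_i)$ map to
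$\prod_iY_i$ with kernel and cokernel annihilated by~$\fm$.
 The exact functor $\fm\ot_V{-}$ kills such modules.
 Hence the natural morphism
$\Lambda(\prod_iY_i)\rarrow\prod_i\Lambda(Y_i)$ induces an isomorphism
$\Lambda(\prod_iY_i)\simeq\fm\ot_V\prod_i\Lambda(Y_i)$.
 It follows that the DG-modules $Y$ with $\Lambda(Y)$ acyclic form
an acyclicity class~$\sW$.

 Let $X$ be the ideal $\fm\oplus\fm\epsilon\subset R$ with
the differential $d_X(m)=m\epsilon$, \ $d_X(m\epsilon)=0$.
 On $\fm\ot_VX$ we have $d_X=\epsilon$.
 So $\Lambda(X)$ is a nonzero complex with zero differential, and
$X\notin\sW$.

 On the other hand, let $E$ be finite projective.
 Since the ideal $\fm\epsilon$ is nilpotent, the underlying graded module
of $E$ is $R\ot_VE_0$ for a finitely generated graded free
$V$-module~$E_0$.
 For $e\in E_0$ we can write $d_E(e)=d_0(e)+\epsilon x(e)$, where $d_0$
and $x$ are $V$-linear endomorphisms of $E_0$ and $x(E_0)\subset\fm E_0$.
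 Up to a shift and a sign, $\Lambda(E)$ is the cone of the endomorphism
$x-1$ of the complex $(\fm\ot_VE_0,d_0)$.
 The map $x-1$ is invertible by Nakayama's lemma, so $E\in\sW$.

 By Theorem~\ref{compact-thm}, the quotient functor
$\sD^\cmp(R)\rarrow\sD_\sW(\bA)$ annihilates all compact objects.
 It preserves coproducts and does not annihilate~$X$.
 This proves the claim, and completes the proof of
Theorem~\ref{intro-cdg}.
\end{ex}

\end{document}
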